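\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{define}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1}. }{\quad$\blacksquare$\par\medskip}
\newcommand{\R}{{\mathbb R}^d}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\cal D}}
\newcommand{\EE}{{\cal E}}
\newcommand{\FC}{{\cal FC}}
\newcommand{\X}{{\bf X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\begin{center}{\Large\bf Infinite interacting diffusion particles:\\
The Boltzmann--Gibbs principle and convergence in law}\end{center}
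\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Infinite interacting diffusion particles are an equilibrium
dynamics of a continuous gas in which the interaction enters through the
diffusion coefficients. Kondratiev, Lytvynov and R\"ockner constructed this
process and studied its density fluctuations at low activity. They left
open whether the fluctuations converge in law to the expected generalized
Ornstein--Uhlenbeck process. We prove this convergence, together with the
Boltzmann--Gibbs principle, in every dimension and in three situations:
for stable potentials with a power tail, in the whole low activity regime
of that work; for repulsive potentials whenever the Gibbs measure satisfies
a Poincar\'e inequality, which for some potentials happens at every
activity; and for finite range potentials under a weak mixing condition.
The potential need not be continuous, and its repulsive singularity is
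arbitrary. The proof approximates the density field by conditionally
centred random variables and uses no equivalence of ensembles.
\end{abstract}

\noindent 2020 {\it Mathematics Subject Classification}.
Primary: 60K35, 60F17. Secondary: 60G55, 60J46, 82C22.

\section{Introduction}

Let $\Gamma$ be the space of locally finite subsets of $\R$, and let $\mu$
be a Gibbs measure on $\Gamma$ with pair potential $\phi$, activity $z$ and
density $\rho$. In \cite{KLR}, Kondratiev, Lytvynov and R\"ockner introduced
a $\mu$-reversible diffusion $\X$ whose particles have no drift and
informally obey
$$dx(t)=\sqrt2\,\exp\Big[\frac12\sum_{y(t)\in\X(t),\,y(t)\ne x(t)}
\phi(x(t)-y(t))\Big]\,dB^x(t),\qquad x(t)\in\X(t).$$
They obtained $\X$ from a Dirichlet form, whose closability they proved
under certain regularity conditions (A1)--(A3) on $\phi$. They then turned
to the fluctuation field
\begin{equation}\label{field}
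\la h,\X_\ep(t)\ra=\ep^{d/2}\Big(\sum_{x\in\X(\ep^{-2}t)}h(\ep x)
-\rho\int h(\ep x)\,dx\Big),\qquad h\in\D:=C_0^\infty(\R).
\end{equation}
Its expected limit as $\ep\to0$ is the stationary solution of
\begin{equation}\label{OU}
d{\bf N}(t)=\frac zc\,\Delta{\bf N}(t)\,dt+\sqrt{2z}\,d{\bf W}(t),
\end{equation}
where $c$ is the compressibility of $\mu$ and $\bf W$ is a Brownian motion
with covariance operator $-\Delta$. For stable potentials at low activity
(normalized to $z=1$), the results of \cite{KLR} are convergence of the
Dirichlet forms on cylinder functions and tightness of the laws. This does
not identify the limit points. The missing step, posed there as an open
problem, is the Boltzmann--Gibbs principle: the drift of
$\la h,\X_\ep\ra$ may be replaced by a multiple of $\la\Delta h,\X_\ep\ra$.

The principle goes back to Brox and Rost \cite{BR}. For lattice gases it is
usually derived from the equivalence of ensembles, see
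\cite[Chap.~11]{KiL}. In the continuum, the closest result is Spohn's
theorem \cite{Sp} on interacting Brownian particles. It requires a positive
$C^3$ potential of finite range, small activity, and an essential
self-adjointness property. For singular potentials, the convergence in law
of that dynamics in \cite{GKLR} is conditional on the principle.
Quantitative results are available for continuum systems that are reversible
for a Poisson measure \cite{GMN}. For the dynamics of \cite{KLR} with
$\phi\ne0$, we know of no earlier proof of convergence in law.

Our main result, Theorem~\ref{main}, states that $\X_\ep$ converges in law
to $\bf N$, for all $d\ge1$, in each of the following cases.
\begin{enumerate}
\item The potential is stable, the activity is in the range considered in
\cite{KLR}, and $\phi(x)=O(|x|^{-d-\alpha})$ at infinity for some
$\alpha>0$. The Lennard-Jones potential in $d=3$ is an example.
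\item The potential is nonnegative and $\mu$ satisfies a Poincar\'e
inequality. Nothing beyond integrability is asked of the tail. This covers
all nonnegative potentials admitted in the scaling limit of \cite{KLR}, and
a larger range of activities. For $\phi(x)=-\log(1-e^{-|x|^2})$ it covers
every $z>0$.
\item The potential has finite range, $\mu$ is ergodic with integrable
correlations, and the configuration outside a large ball accounts for a
vanishing fraction of the variance of the particle number inside. There is
no further restriction on the activity or on the sign of $\phi$.
\end{enumerate}
Conditions (A1)--(A3) are not assumed. One part of the setting of \cite{KLR}
remains open: potentials that take negative values and whose tail, though
integrable, satisfies no bound $O(|x|^{-d-\alpha})$.

The idea of the proof is the following. Let $D_xF$ be the change of $F$ when
a particle is added at $x$. The Dirichlet form controls $\nabla_xD_xF$, so
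$D_xF$ varies slowly in $x$ if $F$ has bounded scaled energy. Suppose that
the density field is close to a sum of translates of a variable $Z$ with
$\E[ZF]=\E\int w\,D_xF\,dx$. The ergodic theorem then replaces the weight
$w$ by its mean, and this replacement turns out to be the Boltzmann--Gibbs
principle. The problem thus becomes a static one. We call such $Z$
innovations, a term from spatial statistics \cite{BMP}. Conditionally
centred variables of this kind were used for central limit theorems in
\cite{JK} and for variance bounds in \cite{DF}.

The paper is arranged as follows. Section~\ref{S2} contains the assumptions
on $\mu$. In Section~\ref{S3} we construct the diffusion for general
potentials. In Section~\ref{S4} we approximate the density field by
innovations. In the low activity case this rests on a version of Ruelle's
Kirkwood--Salsburg estimate \cite{Ru} in which only the short range part of
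$\phi$ is expanded. Section~\ref{S5} gives the Boltzmann--Gibbs principle.
In Section~\ref{S6} we deduce convergence in law, using a resolvent argument
in the manner of \cite{KV} and, as in \cite{GKLR,KLR}, the Lyons--Zheng
decomposition.

\section{Gibbs measures on configuration spaces}\label{S2}

For $\gamma\in\Gamma$ we write $\gamma_\Lambda=\gamma\cap\Lambda$,
$\la h,\gamma\ra=\sum_{x\in\gamma}h(x)$, and
$$D_xF(\gamma)=F(\gamma\cup x)-F(\gamma),\qquad
\tau_vF(\gamma)=F(\gamma-v),$$
where $\gamma-v$ is the translated configuration. By $\FC$ we denote the
functions $G(\la h_1,\gamma\ra,\dots,\la h_n,\gamma\ra)$ with $h_i\in\D$ and
$G\in C_{\rm b}^\infty$. The measure $\lambda$ on finite configurations is
given by
$\int F\,d\lambda=\sum_{n\ge0}\frac1{n!}\int F(\{x_1,\dots,x_n\})\,dx$.
Integration of $\gamma$ with respect to $\mu$ is denoted by $\E$. The norms
of $L^p(\mu)$ and $L^p(\R)$ are $\|\cdot\|_p$ and $|\cdot|_p$. We let $B_L$
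be the centred ball of radius $L$, $Q$ the centred unit cube, and
${\cal F}_L$ the $\sigma$-algebra generated by $\gamma\setminus B_L$.
Constants $C$ may change from line to line.

Throughout, $\phi$ is an even Borel function, bounded from below and finite
on $\R\setminus\{0\}$, such that
$$\theta:=1-e^{-\phi},\qquad C_\phi:=|\theta|_1<\infty.$$
Put $r(x,\gamma)=z\exp[-\sum_{y\in\gamma}\phi(x-y)]$ if the series converges
absolutely, and $r(x,\gamma)=0$ otherwise. For finite $\eta$ put
$$r(\eta,\gamma)=\exp\Big[-\sum_{\{x,y\}\subset\eta}\phi(x-y)\Big]
\prod_{x\in\eta}r(x,\gamma).$$
Then $r(\zeta,\gamma)\,r(\eta,\gamma\cup\zeta)=r(\eta\cup\zeta,\gamma)$. Our
standing assumption is the following.

\begin{description}
\item[(G)] ({\it Gibbs state}) The probability measure $\mu$ satisfies the
iterated Georgii--Nguyen--Zessin identity
\begin{equation}\label{GNZ}
\E\sum_{\eta\subset\gamma,\ |\eta|<\infty}F(\eta,\gamma\setminus\eta)
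=\E\int F(\eta,\gamma)\,r(\eta,\gamma)\,\lambda(d\eta),\qquad F\ge0,
\end{equation}
and the Ruelle bound $\E\,r(\eta,\gamma)\le K_0\xi^{|\eta|}$ for
$\lambda$-a.e.\ $\eta$, with some constants $K_0,\xi$.
\end{description}

All measures considered in \cite{KLR} satisfy (G). Expanding the product
below and applying \eqref{GNZ}, we get, for $\lambda$-a.e.\ $\eta$
(including $\eta=\varnothing$) and all $a\in L^1(\R)$,
\begin{equation}\label{exp}
\E\Big[r(\eta,\gamma)\prod_{y\in\gamma}(1+|a(y)|)\Big]
\le K_0\,\xi^{|\eta|}e^{\xi|a|_1}.
\end{equation}
In particular, $\sup_x\|r(x,\cdot)\|_p<\infty$ for every $p<\infty$. Since
$1\wedge|\phi|$ is integrable, we also have $r(x,\cdot)>0$ a.s.\ for each
$x$. If $\mu$ is translation invariant, then $\rho=\E\,r(0,\gamma)>0$. The
Ursell functions (truncated correlation functions) of $\mu$ are denoted by
$u^{(n)}$.

The three cases listed in the introduction are as follows.

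\begin{description}
\item[(LA)] ({\it Low activity}) There is $B\ge0$ such that
$\sum_{\{x,y\}\subset\eta}\phi(x-y)\ge-B|\eta|$ for all finite $\eta$, and
$zC_\phi<e^{-1-2B}$. The measure $\mu$ is the limit of the finite volume
Gibbs measures with empty boundary conditions. For some $\alpha>0$,
\begin{equation}\label{tail}
|\phi(x)|\le C|x|^{-d-\alpha}\qquad\text{for all large }|x|.
\end{equation}
\item[(PI)] ({\it Poincar\'e inequality}) We have $\phi\ge0$, the measure
$\mu$ is translation invariant, and for some $\kappa>0$
\begin{equation}\label{PI}
\kappa\Var F\le{\cal G}(F):=\E\int r(x,\gamma)(D_xF)^2\,dx,\qquad F\in\FC.
\end{equation}
\item[(WM)] ({\it Weak mixing}) The potential has bounded support, $\mu$ is
translation invariant and ergodic, $u^{(2)}(0,\cdot)\in L^1(\R)$, and
$$\liminf_{L\to\infty}L^{-d}\,
\Var\big(\E\big[\,|\gamma_{B_L}|\bigm|{\cal F}_L\big]\big)=0.$$
\end{description}

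Under (LA) we use the following classical facts
\cite[Sects.~4.2 and 4.4]{Ru}. The measure $\mu$ is translation invariant
and mixing. The Ruelle bound holds with a constant $\xi$ such that
\begin{equation}\label{q}
ze^{2B}\xi^{-1}e^{\xi C_\phi}<1
\end{equation}
(one takes $\xi=1/C_\phi$ if $C_\phi>0$). Finally, for some $A$ and all $n$,
\begin{equation}\label{ursell}
\int|u^{(n)}(0,x_2,\dots,x_n)|\,dx_2\cdots dx_n\le n!\,A^n.
\end{equation}

\begin{rem}\rm
Let $\phi\ge0$, and define $z_*\in[1/C_\phi,\infty]$ by
$1/z_*=\sup_p(-\hat\theta(p))$, where $\hat\theta(p)=\int e^{ipx}\theta(x)\,dx$.
For $z<z_*$, every extreme Gibbs measure satisfies \eqref{PI} with
$\kappa=1-z/z_*$. This follows from the coercivity inequality of
\cite[Sect.~4.2]{KKO}, combined with the essential self-adjointness of the
Glauber generator and the description of its kernel in
\cite[Sects.~4 and 5]{KL}. Hence (PI) holds if $z<z_*$ and the Gibbs measure
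is unique. Uniqueness is known for $zC_\phi<e$ \cite{MP}, and for all $z<z_*$
if $\theta$ decays exponentially \cite[Theorem~1.1]{GJ}. Thus (PI) holds
whenever $zC_\phi<1$. It holds for all $z$ if $\theta$ is positive definite
and decays exponentially, for instance if $\theta(x)=e^{-|x|^2}$.
\end{rem}

The lower variance bound in the next lemma is well known; the argument is in
the spirit of \cite{DF}.

\begin{lem}\label{I}
Let $\mu$ satisfy {\rm(G)} and be translation invariant. For bounded $h$
with compact support, put $I(h)=\la h,\gamma\ra-\int h(x)r(x,\gamma)\,dx$.
Then
\begin{equation}\label{ibp}
\E[I(h)F]=\E\int h(x)\,r(x,\gamma)\,D_xF\,dx,\qquad F\in L^2(\mu).
\end{equation}
Moreover, $\|I(h)\|_2\le C|h|_2$ and $|h|_2^2\le C\Var\la h,\cdot\ra$.
\end{lem}

\begin{proof}
Identity \eqref{ibp} is a case of \eqref{GNZ}. We have
$D_xI(h)=h(x)+\int h(y)\theta(x-y)r(y,\gamma)\,dy$. So the choice $F=I(h)$
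gives $\|I(h)\|_2^2\le(\rho+C_\phi\|r(0,\cdot)\|_2^2)|h|_2^2$. The choice
$F=\la h,\cdot\ra$ gives $\Cov(I(h),\la h,\cdot\ra)=\rho|h|_2^2$, and the
last assertion follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{The Dirichlet form and the diffusion}\label{S3}

The form of \cite{KLR} is
$$\EE(F,G)=z\,\E\int\nabla_xD_xF\cdot\nabla_xD_xG\,dx,\qquad F,G\in\FC.$$
By \eqref{GNZ}, $\EE(F):=\EE(F,F)=\E\,S(F)$, where
$$S(F)(\gamma)=\sum_{x\in\gamma}\frac z{r(x,\gamma\setminus x)}\,
|\nabla_xF(\gamma)|^2$$
and $\nabla_xF(\gamma)$ is the gradient in the position of the particle $x$.
We regard $\mu$ as a measure on the Polish space $\ddot\Gamma$ of
integer-valued Radon measures on $\R$.

\begin{theorem}\label{exist}
Let {\rm(G)} hold. Then $(\EE,\FC)$ is well defined and closable on
$L^2(\mu)$. Its closure is a local quasi-regular Dirichlet form, and a
conservative diffusion $\X$ on $\ddot\Gamma$ is properly associated with it.
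\end{theorem}

\begin{proof}
Let $F_n\in\FC$, $F_n\to F$ in $L^2(\mu)$, and $\nabla_xD_xF_n\to V$ in
$L^2(\mu\otimes dx)$. By \eqref{GNZ} and $r>0$, we can pass to a subsequence
such that, for a.e.\ $\gamma$, the functions $F_n(\gamma\cup\cdot)$ converge
a.e.\ to $F(\gamma\cup\cdot)$ and their gradients converge to
$V(\gamma,\cdot)$ in $L^2(\R)$. On any ball, these functions minus their
means converge in $H^1$ by the Poincar\'e inequality, and then the means
converge too. Hence $F(\gamma\cup\cdot)\in H^1_{\rm loc}$, with gradient
$V(\gamma,\cdot)$.

Taking $F=0$ shows that the form is well defined and closable. The Markov
property follows from the chain rule. The gradient of an $H^1_{\rm loc}$
function vanishes a.e.\ on its zero set, so $FG=0$ implies $\EE(F,G)=0$.
This is the local property.

By truncation, $\la h,\cdot\ra\in D(\EE)$ for $h\in\D$. Choose
$h_j\in\D$ with $h_j\ge{\bf1}_{B_j}$, and $a_j>0$ so small that
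$G=\sum_ja_j\la h_j,\cdot\ra$ converges in $D(\EE)$. The sets $\{G\le n\}$
are compact in $\ddot\Gamma$, and their complements have capacity at most
$n^{-2}(\|G\|_2^2+\EE(G))$. So they form a nest. Since $\FC$ consists of
continuous functions and contains a countable separating family, the form is
quasi-regular. Also $1\in D(\EE)$ and $\EE(1)=0$. The last assertion now
follows from \cite[Theorems~IV.3.5 and V.1.11]{MR}.
\end{proof}

From now on $\mu$ is translation invariant, $\X$ starts from $\mu$, and $\E$
also denotes expectation for this stationary process.

\section{Approximation of the density field by innovations}\label{S4}

For $0<\ep\le1$, $h\in\D$ and $f\in L^2(\mu)$, we set
\begin{align*}
Y_\ep(h)&=\ep^{d/2}\Big(\la h(\ep\,\cdot),\gamma\ra-\rho\int h(\ep x)\,dx\Big),\\
Y_\ep(f;h)&=\ep^{d/2}\int h(\ep v)(\tau_vf-\E f)\,dv.
\end{align*}

\begin{define}\rm
We call $Z\in L^2(\mu)$ an {\it innovation} if there is a measurable function
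$w(x,\gamma)$, vanishing for $x$ outside some ball, such that
\begin{equation}\label{inn}
\E[ZF]=\E\int w(x,\gamma)\,D_xF(\gamma)\,dx
\qquad\text{for all bounded measurable }F,
\end{equation}
and such that, with $\bar w(\gamma):=\int w(x,\gamma)\,dx$,
\begin{equation}\label{reg}
\sup_x\|w(x,\cdot)\|_p<\infty\ \text{ for all }p<\infty,\qquad
\int\|D_y\bar w\|_2\,dy<\infty.
\end{equation}
\end{define}

Sections~\ref{S5} and \ref{S6} use only (G) and the following property of
$\mu$.

\begin{description}
\item[(IA)] ({\it Approximation by innovations}) The measure $\mu$ is
translation invariant and ergodic, and
\begin{equation}\label{var}
\Var\la h,\cdot\ra\le C|h|_2^2
\qquad\text{for all bounded $h$ with compact support}.
\end{equation}
For each $\delta>0$ there is an innovation $Z$ such that
\begin{equation}\label{IA}
\limsup_{\ep\to0}\|Y_\ep(h)-Y_\ep(Z;h)\|_2\le\delta|h|_2,\qquad h\in\D.
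\end{equation}
\end{description}

\begin{theorem}\label{static}
Let {\rm(G)} hold. Then each of the conditions {\rm(PI)}, {\rm(WM)},
{\rm(LA)} implies {\rm(IA)}.
\end{theorem}

The proof occupies the rest of this section. We note first that, if
$f=\la\varphi,\cdot\ra$ with $\varphi$ bounded, compactly supported and of
integral one, then $Y_\ep(f;h)=Y_\ep(h_\ep)$, where
$h_\ep=\int h(\cdot-\ep a)\varphi(a)\,da\to h$ in $L^2(\R)$. So, once
\eqref{var} is known, we may replace $Y_\ep(h)$ by $Y_\ep(f;h)$ in
\eqref{IA}.

\subsection{Repulsive potentials}

Assume (PI). Then $0\le r\le z$ and $0\le\theta\le1$. We say that $F$ has
modulus $b\in L^1\cap L^\infty$ if
$|F(\gamma)-F(\gamma')|\le\sum_{y\in\gamma\triangle\gamma'}b(y)$ for all
$\gamma,\gamma'$.

A bounded function of $\gamma_{B_j}$ is an a.e.\ limit of uniformly bounded
functions from $\FC$ that depend only on $\gamma_{B_{j+1}}$. By dominated
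convergence, it satisfies \eqref{PI}. Applying this to truncations of
$F(\gamma_{B_j})$ and letting $j\to\infty$, we see that \eqref{PI} holds for
every $F$ that has a modulus. This gives \eqref{var}. If $f$ has modulus
$b$, then $Y_\ep(f;h)$ has modulus $\ep^{d/2}|h(\ep\,\cdot)|*b$, and so
\begin{equation}\label{lip}
\kappa\|Y_\ep(f;h)\|_2^2\le z|b|_1^2|h|_2^2.
\end{equation}
Thus the spatial averages of any $f\in\FC$ converge to $\E f$, and $\mu$ is
ergodic.

Fix a ball $\Lambda\supset Q$. Consider the jump process $\gamma_t$ in which
the particles outside $\Lambda$ are frozen, those in $\Lambda$ die at rate
one, and new ones are born in $\Lambda$ with intensity $r(x,\gamma_t)$. Its
generator is $-{\cal L}$, where
$${\cal L}F(\gamma)=\sum_{x\in\gamma_\Lambda}D_xF(\gamma\setminus x)
-\int_\Lambda r(x,\gamma)D_xF(\gamma)\,dx.$$
By \eqref{GNZ}, if $F$ has a modulus and $G\in L^2(\mu)$, then
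\begin{equation}\label{glauber}
\E[G\,{\cal L}F]=\E\int_\Lambda r(x,\gamma)\,D_xF\,D_xG\,dx.
\end{equation}
Let $f=|\gamma_Q|$, and let $f_t(\gamma)$ be the expectation of
$f(\gamma_t)$ when $\gamma_0=\gamma$. The backward equation reads
$f_t=f-\int_0^t{\cal L}f_s\,ds$.

We couple two copies of the process by using the same death clocks for
common particles and the same Poisson process of proposed births. A new
discrepancy appears at $x\in\Lambda$ with intensity
$$|r(x,\gamma_t)-r(x,\gamma'_t)|
\le z\sum_{y\in\gamma_t\triangle\gamma'_t}\theta(x-y).$$
Iterating the resulting integral inequality for the mean measure of
$\gamma_t\triangle\gamma_t'$ shows that $f_t$ has modulus
$$b_t=\sum_{j\ge0}\frac{(zt)^j}{j!}\,\theta^{*j}*{\bf1}_Q\in L^1\cap L^\infty.$$
This function increases with $t$ and does not depend on $\Lambda$.

For $T>0$ let $Z=f-f_T={\cal L}\int_0^Tf_t\,dt$. By \eqref{glauber},
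identity \eqref{inn} holds with
$w={\bf1}_\Lambda(x)\,r(x,\gamma)\int_0^TD_xf_t\,dt$. This function is
bounded, and $|D_yw(x,\gamma)|\le C(b_T(y)+\theta(x-y))$. So $Z$ is an
innovation.

It remains to estimate $V_T$, where $V_t=Y_\ep(f_t;h)$. By \eqref{glauber},
for a.e.\ $t\le T$,
\begin{gather*}
\frac12\frac d{dt}\|V_t\|_2^2
=-\E\int r(x,\gamma)\,D_xV_t\,\big(D_xV_t-e_t(x,\gamma)\big)\,dx,\\
e_t(x,\gamma):=\ep^{d/2}\int h(\ep v)\,{\bf1}_{\Lambda^c}(x-v)\,
D_x\tau_vf_t(\gamma)\,dv.
\end{gather*}
Put $\beta=\int_{\Lambda^c}b_T$. Young's inequality gives
$\int e_t^2\,dx\le\beta^2|h|_2^2$. Hence, by \eqref{PI},
$$\frac d{dt}\|V_t\|_2^2\le-{\cal G}(V_t)+z\beta^2|h|_2^2
\le-\kappa\|V_t\|_2^2+z\beta^2|h|_2^2.$$
Together with \eqref{lip} for $t=0$, this yields
$$\|Y_\ep(f;h)-Y_\ep(Z;h)\|_2^2=\|V_T\|_2^2
\le\frac z\kappa\,(e^{-\kappa T}+\beta^2)\,|h|_2^2.$$
Choosing first $T$ and then $\Lambda$ large proves \eqref{IA}.

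\subsection{Resampling in a ball}

Under (WM) or (LA), the bound \eqref{tail} holds, $\mu$ is ergodic, and
$u^{(2)}(0,\cdot)\in L^1$. The last property gives \eqref{var}. We work on
the set where $\sum_{y\in\gamma}(1+|y|)^{-d-\alpha}<\infty$. It has full
measure and is stable under translations and finite changes. Put
$$[f]^2=\int|\Cov(f,\tau_xf)|\,dx,\qquad\text{so that}\quad
\|Y_\ep(f;h)\|_2\le[f]\,|h|_2.$$
To prove \eqref{IA}, it suffices to make $[\la\varphi,\cdot\ra-Z]$ small for
some $\varphi$ as above. We write $O(L^{-\infty})$ for a quantity that is
$O(L^{-p})$ for every $p$ as $L\to\infty$.

\begin{lem}\label{resample}
Let $L$ be large, $\Lambda=B_L$ and $n=\lceil L^{d+1}\rceil$. Let
$f=\la\varphi,\cdot\ra$, where $0\le\varphi\le{\bf1}_\Lambda$ and
$\int\varphi=1$. Let $m$ be a measurable function such that $|m|\le n$ and
$|D_ym|\le n^2|y|^{-d-\alpha}$ for $|y|\ge2L$. Then there is an innovation
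$Z$ such that
\begin{equation}\label{res1}
\|f-m-Z\|_2\le\big\|\E[f-m\mid{\cal F}_L]\big\|_2+O(L^{-\infty})
\end{equation}
and, for every $L_1\ge3L$,
\begin{equation}\label{res2}
[f-Z]^2\le\int_{|x|\le L_1}|\Cov(f-Z,\tau_x(f-Z))|\,dx
+Cn^4L_1^{-\alpha}+\int_{|x|>L}|u^{(2)}(0,x)|\,dx.
\end{equation}
Here $C$ does not depend on $L$. If $\phi$ has bounded support and $m$ is
constant, the term $Cn^4L_1^{-\alpha}$ may be omitted.
\end{lem}

\begin{proof}
Write $\gamma^o=\gamma\setminus\Lambda$ and
$\chi={\bf1}\{|\gamma_\Lambda|\le n\}$. Let $g(\gamma)$ be the mean of
$(f-m)(\eta\cup\gamma^o)$ under the probability measure proportional to
\begin{equation}\label{cond}
{\bf1}\{\eta\subset\Lambda,\ |\eta|\le n\}\,r(\eta,\gamma^o)\,\lambda(d\eta).
\end{equation}
By \eqref{GNZ}, this is the law of $\gamma_\Lambda$ given ${\cal F}_L$ and
$\chi=1$. Set
$$Z=\chi\,(f-m-g).$$
Then $|g|\le2n$, $|Z|\le4n$ and $\E[Z\mid{\cal F}_L]=0$.

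We have $f-m-Z=g+\omega$, where $\omega=(1-\chi)(f-m-g)$. Conditioning this
identity on ${\cal F}_L$ gives $g=\E[f-m-\omega\mid{\cal F}_L]$. Now
$|\omega|\le4|\gamma_\Lambda|(1-\chi)$, and
$\E\,2^{|\gamma_\Lambda|}\le K_0e^{\xi|\Lambda|}$ by \eqref{exp}. So
$\|\omega\|_2=O(L^{-\infty})$, which proves \eqref{res1}.

Adding a particle $y$ with $|y|\ge2L$ multiplies the density \eqref{cond} by
a factor $e^{s(\eta)}$ with $|s|\le Cn|y|^{-d-\alpha}$. Such a change of
measure moves the mean of a function bounded by $2n$ by at most
$2n\sup|s|$, as one sees by differentiating along $e^{ts}$, $0\le t\le1$.
Hence
\begin{equation}\label{far}
|D_yZ|\le Cn^2|y|^{-d-\alpha},\qquad|y|\ge2L.
\end{equation}
Let $|x|\ge3L$. Since $\E[Z\mid{\cal F}_L]=0$, and since $Z=0$ when
$|\gamma_\Lambda|>n$, removing the particles of $\gamma_\Lambda$ one by one
gives
$$|\Cov(Z,\tau_xZ)|
=\big|\E\big[Z(\gamma)\big(\tau_xZ(\gamma)-\tau_xZ(\gamma^o)\big)\big]\big|
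\le Cn^4|x|^{-d-\alpha}.$$
If $\phi$ has bounded support and $m$ is constant, the left side of
\eqref{far} vanishes, and so does this covariance. Next,
$\Cov(Z,\tau_{\pm x}f)=0$, because $\tau_{\pm x}f$ is
${\cal F}_L$-measurable. Finally,
$$\Cov(f,\tau_xf)=\iint\varphi(a)\varphi(b)\,u^{(2)}(a,b+x)\,da\,db.$$
Integration over $|x|>L_1$ proves \eqref{res2}.

It remains to show that $Z$ is an innovation; from here on, constants may
depend on $L$. For bounded $F$ we have
$\E[ZF]=\E[Z(F(\gamma)-F(\gamma^o))]$. Insert the $j=|\gamma_\Lambda|$
particles into $\gamma^o$ in a uniformly random order, and let $\zeta$ be the
set of those inserted after $x$. This gives
$$F(\gamma)-F(\gamma^o)=\sum_{x\in\gamma_\Lambda}\
\sum_{\zeta\subset\gamma_\Lambda\setminus x}
\frac{|\zeta|!\,(j-1-|\zeta|)!}{j!}\,D_xF(\gamma\setminus(\zeta\cup x)).$$
By \eqref{GNZ}, identity \eqref{inn} holds with
$$w(x,\gamma)={\bf1}_\Lambda(x)\int_{\zeta\subset\Lambda}
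\frac{|\zeta|!\,|\gamma_\Lambda|!}{(|\gamma_\Lambda|+|\zeta|+1)!}\,
r(\zeta\cup x,\gamma)\,Z(\gamma\cup\zeta\cup x)\,\lambda(d\zeta).$$
Only sets with $|\zeta|<n$ contribute. As $\phi$ is bounded from below,
$$|w(x,\gamma)|+\sup_y|w(x,\gamma\cup y)|\le C\,\Theta(x,\gamma),\qquad
\Theta(x,\gamma):=r(x,\gamma)\Big(1+\int_\Lambda r(v,\gamma)\,dv\Big)^n.$$
By \eqref{tail} and \eqref{far}, we also have
$|D_yw|\le C|y|^{-d-\alpha}\Theta$ for $|y|\ge2L$. All moments of
$\Theta(x,\cdot)$ are bounded uniformly in $x$, and \eqref{reg} follows.
\end{proof}

Now assume (WM). We apply the lemma with
$\varphi={\bf1}_\Lambda/|\Lambda|$, $m=\rho$ and $L_1=3L$. By \eqref{res1},
$\Var(f-Z)=o(L^{-d})$ along a sequence $L\to\infty$. By \eqref{res2},
$[f-Z]\to0$ along this sequence. So (IA) holds.

\subsection{Stable potentials at low activity}

Assume (LA). For a long range potential, $\E[f\mid{\cal F}_L]$ need not be
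close enough to a constant, because the outside particles act directly on
the centre of the ball. We therefore subtract a function $m_0$ that carries
this action. Let $f=|\gamma_Q|$, $\Lambda=B_L$, and
$$N=\lceil\log^2L\rceil,\qquad R=\frac L{2N},\qquad
\theta_0=\theta\,{\bf1}_{B_R},\qquad\phi_1=\phi\,{\bf1}_{B_R^c}.$$
By \eqref{tail}, $\delta_L:=N(|\phi_1|_1+|\phi_1|_\infty)\to0$. Below, $\psi$
always denotes a sum $\sum_{i=1}^j\phi_1(x_i-\cdot)$ with $0\le j\le N$ and
$x_i\in\Lambda$. Thus $|\psi|_1+|\psi|_\infty\le\delta_L$. We put
$E_\psi(\gamma)=e^{-\la\psi,\gamma\ra}$.

\begin{lem}\label{KS}
For large $L$ there is a signed measure $\nu$ on the set of these $\psi$,
with total variation bounded uniformly in $L$, such that
$m_0=\int E_\psi\,\nu(d\psi)$ satisfies
$$\big\|\E[f-m_0\mid{\cal F}_L]\big\|_1=O(L^{-\infty}).$$
\end{lem}

\begin{proof}
Let $G$ be ${\cal F}_L$-measurable with $|G|\le1$. For finite
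$\eta\subset\Lambda$ put $k_G(\eta,\psi)=\E[r(\eta,\gamma)E_\psi G]$. By
\eqref{exp}, for $\lambda$-a.e.\ $\eta$ and all $\psi$,
\begin{equation}\label{kG}
|k_G(\eta,\psi)|\le2K_0\,\xi^{|\eta|}.
\end{equation}
By stability, a nonempty $\eta$ contains a point $x$, which we choose
measurably, such that $W:=\sum_{y\in\eta\setminus x}\phi(x-y)\ge-2B$. Let
$\psi'=\psi+\phi_1(x-\cdot)$. Then
$$r(\eta,\gamma)E_\psi(\gamma)=ze^{-W}r(\eta\setminus x,\gamma)
E_{\psi'}(\gamma)\sum_{\zeta\subset\gamma}\ \prod_{y\in\zeta}(-\theta_0(x-y)).$$
Suppose that $x+B_R\subset\Lambda$. Then $G$ does not depend on the points
of $\zeta$, and \eqref{GNZ} gives
\begin{equation}\label{rec}
k_G(\eta,\psi)=ze^{-W}\int\prod_{y\in\zeta}
\big(-\theta_0(x-y)e^{-\psi'(y)}\big)\,
k_G((\eta\setminus x)\cup\zeta,\psi')\,\lambda(d\zeta).
\end{equation}
The absolute value of this kernel, integrated against
$\xi^{|\eta|-1+|\zeta|}$, is at most
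$$ze^{2B}\xi^{-1}\exp\big(\xi C_\phi e^{\delta_L}\big)\,\xi^{|\eta|}
\le q\,\xi^{|\eta|}.$$
By \eqref{q}, we can take a fixed $q<1$ here for all large $L$.

We start from $\E[fG]=\int_Qk_G(\{x\},0)\,dx$ and apply \eqref{rec} $N$
times, each time to the terms with $\eta\ne\varnothing$. All points that
occur lie within distance $NR=L/2$ of $Q$, so each step is allowed. We
obtain
$$\E[fG]=\int k_G(\varnothing,\psi)\,\nu(d\psi)
+\int k_G(\eta,\psi)\,\nu'(d\eta,d\psi).$$
The signed measures $\nu,\nu'$ do not depend on $G$. The total variation of
$\nu$ is at most $\xi\sum_jq^j$. The $\eta$-marginal of $|\nu'|$ is
absolutely continuous with respect to $\lambda$, and
$\int\xi^{|\eta|}\,d|\nu'|\le\xi q^N$. The first integral equals $\E[m_0G]$.
By \eqref{kG}, the second is at most $2K_0\xi q^N=O(L^{-\infty})$ in absolute
value. Taking the supremum over $G$ finishes the proof.
\end{proof}

\begin{lem}\label{small}
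We have $[m_0]\le C\delta_L$.
\end{lem}

\begin{proof}
By \eqref{ursell}, for $a\in L^1$ with $|a|_\infty$ small,
$$\log\E\prod_{y\in\gamma}(1+a(y))=\Psi(a)
:=\sum_{j\ge1}\frac1{j!}\int u^{(j)}(x_1,\dots,x_j)\prod_{i=1}^ja(x_i)\,dx,$$
and $|\Psi(a)|\le C|a|_1$. Given $\psi$ and $\tilde\psi$, let
$a=e^{-\psi}-1$, $b=e^{-\tilde\psi}-1$ and $b_v=b(\cdot-v)$. Their $L^1$ and
$L^\infty$ norms are at most $2\delta_L$. Then
$$|\Cov(E_\psi,\tau_vE_{\tilde\psi})|
\le C\,|\Psi(a+b_v+ab_v)-\Psi(a)-\Psi(b_v)|.$$
In the $j$-th term of the right side, we expand the product into $3^j$
summands. The summand with only $a$ and the summand with only $b_v$ cancel.
Each of the others contains a factor $a(x_i)$ and a factor $b_v(x_l)$, and
its remaining factors are together bounded by $(2\delta_L)^{(j-2)\vee0}$. We
integrate first over $v$ and then use \eqref{ursell}. This gives
$$\int|\Cov(E_\psi,\tau_vE_{\tilde\psi})|\,dv
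\le C|a|_1|b|_1\sum_{j\ge1}(3A)^j(2\delta_L)^{(j-2)\vee0}\le C\delta_L^2.$$
It remains to integrate with respect to $|\nu|\otimes|\nu|$.
\end{proof}

We can now finish the proof of Theorem~\ref{static}. Put
$m=\int(E_\psi\wedge L)\,\nu(d\psi)$. The function $s\mapsto e^s\wedge L$ is
$L$-Lipschitz. Hence $|m|\le CL$, and $|D_ym|\le CLN|y|^{-d-\alpha}$ for
$|y|\ge2L$. So Lemma~\ref{resample} applies for large $L$.

By \eqref{exp}, for each $p$ we have $\sup_\psi\E\,E_\psi^p\le2K_0$ when $L$
is large. Therefore $\|m_0\|_2\le C$ and $\|m-m_0\|_2=O(L^{-\infty})$. By
Lemma~\ref{KS}, the $L^1$ norm of $\E[f-m\mid{\cal F}_L]$ is
$O(L^{-\infty})$. Its $L^3$ norm is at most $CL$, so its $L^2$ norm is
$O(L^{-\infty})$ as well. By \eqref{res1},
$$\|f-Z-m_0\|_2=O(L^{-\infty}).$$
Take $L_1=L^{1+5(d+1)/\alpha}$, so that $n^4L_1^{-\alpha}\to0$. The first
term on the right of \eqref{res2} is at most $[m_0]^2+O(L^{-\infty})$. By
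Lemma~\ref{small}, $[f-Z]\to0$, and (IA) follows.\quad$\blacksquare$

\section{The Boltzmann--Gibbs principle}\label{S5}

In this section we assume (G) and (IA). We put $\EE_\ep=\ep^{-2}\EE$ and
$$U_F(x,\gamma)=\ep^{-d/2}D_{x/\ep}F(\gamma).$$
Then $\EE_\ep(F)=z\,\E\int|\nabla_xU_F|^2\,dx$ for $F\in\FC$, and $U_F=h$ for
$F=Y_\ep(h)$.

\begin{prop}\label{key}
There is $c\in(0,\infty)$ such that $\|Y_\ep(h)\|_2^2\to c|h|_2^2$ for all
$h\in\D$. For each $h\in\D$ and $K>0$,
$$\E[F\,Y_\ep(h)]-c\,\E\int h(x)\,U_F(x,\gamma)\,dx\to0
\qquad\text{as }\ep\to0,$$
uniformly over $F\in\FC$ with $|F|\le K$ and $\EE_\ep(F)\le K$.
\end{prop}

\begin{proof}
Let $Z$ be an innovation and $c_Z=\E\,\bar w$. By \eqref{inn} and translation
invariance,
\begin{equation}\label{rep}
\E[F\,Y_\ep(Z;h)]=\E\int(c_Zh+\sigma_\ep)\,U_F\,dx,
\end{equation}
where
$$\sigma_\ep(x,\gamma)=\int h(\ep v)\,w(x/\ep-v,\gamma-v)\,dv-c_Zh(x).$$
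The functions $\sigma_\ep$ are supported in a fixed ball $O$, and
$\sup_{\ep,x}\|\sigma_\ep(x,\cdot)\|_p<\infty$ for all $p<\infty$. By the
mean ergodic theorem,
\begin{equation}\label{weak}
\Big\|\int_O\sigma_\ep\,e\,dx\Big\|_2\to0
\end{equation}
for uniformly continuous $e$, and hence for all $e\in L^2(O)$. We shall show
that $\E\int\sigma_\ep U_F\,dx\to0$ uniformly in $F$. We write $U=U_F$, and
$\bar U(\gamma)$ for the mean of $U(\cdot,\gamma)$ over $O$.

{\it Step 1: the oscillating part.} Let $e_j$ be the orthonormal Neumann
eigenfunctions of $-\Delta$ on $O$, with eigenvalues
$0=\lambda_0<\lambda_1\le\dots\to\infty$. Then
$$\Big|\E\int_O\sigma_\ep(U-\bar U)\,dx\Big|^2
\le\frac Kz\sum_{j\ge1}\lambda_j^{-1}
\Big\|\int_O\sigma_\ep e_j\,dx\Big\|_2^2.$$
Each term tends to zero by \eqref{weak}, and the sum over $j\ge l$ is at most
$C/\lambda_l$. So the right side tends to zero.

{\it Step 2: the mean.} We have to show that $\E[J_\ep\bar U]\to0$, where
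$$J_\ep=\int\sigma_\ep\,dx=\ep^d\int h(\ep v)(\tau_v\bar w-c_Z)\,dv.$$
By \eqref{weak} and boundedness in $L^8(\mu)$, we have $\|J_\ep\|_4\to0$. By
\eqref{reg}, $\sup_y\|D_yJ_\ep\|_2\le C\ep^d$. Put $O_\ep=\ep^{-1}O$,
$r_\ep(x)=r(x/\ep,\gamma)$ and $R_\ep=\int_Or_\ep\,dx$. Then
\begin{equation}\label{split}
\rho|O|\,\bar U=\int_Or_\ep U\,dx-\int_Or_\ep(U-\bar U)\,dx
-(R_\ep-\rho|O|)\,\bar U.
\end{equation}
We multiply \eqref{split} by $J_\ep$ and take expectations.

Since $J_\ep D_yF=D_y(J_\ep F)-F(\gamma\cup y)D_yJ_\ep$, identity \eqref{ibp}
shows that the first term contributes
$$\ep^{d/2}\,\E[I({\bf1}_{O_\ep})J_\ep F]
-\ep^{d/2}\,\E\int_{O_\ep}r(y,\gamma)F(\gamma\cup y)D_yJ_\ep\,dy.$$
By Lemma~\ref{I}, this is at most $CK(\|J_\ep\|_2+\ep^{d/2})$ in absolute
value. The second term contributes at most $CK^{1/2}\|J_\ep\|_4$, by
H\"older's inequality and the Poincar\'e inequality on $O$. For the third
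term, note that $R_\ep=\ep^d(|\gamma_{O_\ep}|-I({\bf1}_{O_\ep}))$. So
$\|R_\ep-\rho|O|\,\|_2\le C\ep^{d/2}$ by \eqref{var} and Lemma~\ref{I}. As
$|\bar U|\le2K\ep^{-d/2}$, this term contributes at most $CK\|J_\ep\|_2$.
Thus $\E[J_\ep\bar U]\to0$ uniformly in $F$.

{\it Step 3: the constant.} Let $Z$ now satisfy \eqref{IA}. By truncation,
\eqref{rep} also holds for $F=Y_\ep(h)$. With \eqref{weak}, this gives
$\E[Y_\ep(h)Y_\ep(Z;h)]\to c_Z|h|_2^2$. Hence, for $h\ne0$, all limit points
of $\|Y_\ep(h)\|_2^2/|h|_2^2$ lie within $C\delta$ of $c_Z$, where $C$
depends only on the constant in \eqref{var}. Since $\delta$ is arbitrary,
there is a limit $c$ that does not depend on $h$, and $|c-c_Z|\le C\delta$.
By Lemma~\ref{I}, $c>0$.

By Steps 1 and 2 and \eqref{IA}, uniformly in $F$,
$$\Big|\E[F\,Y_\ep(h)]-c_Z\,\E\int hU_F\,dx\Big|\le K\delta|h|_2+o(1).$$
Using this once with a $Z$ for which $c_Z\ge c/2$, we see that
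$\E\int hU_F\,dx$ stays bounded. We may therefore replace $c_Z$ by $c$ at a
cost $O(\delta)$, and then let $\delta\to0$.
\end{proof}

If $u^{(2)}(0,\cdot)$ is integrable, then $c=\rho+\int u^{(2)}(0,x)\,dx$,
which is the constant used in \cite{KLR}. Under (LA), the following corollary
is a theorem of Brox, see \cite[Proposition~7.1]{KLR}.

\begin{cor}\label{CLT}
For $h\in\D$, the law of $Y_\ep(h)$ converges to the centred normal law with
variance $c|h|_2^2$. The variables $Y_\ep(h)^2$ are uniformly integrable as
$\ep\to0$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{key} to the real and imaginary parts of
$F=e^{itY_\ep(h)}$. Here $U_F=(ith+O(\ep^{d/2}))F$. So the characteristic
function $\varphi_\ep$ of $Y_\ep(h)$ satisfies
$\varphi_\ep'(t)=-ct|h|_2^2\varphi_\ep(t)+o(1)$, locally uniformly in $t$.
This proves the first assertion. The second follows because the variances
also converge.
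\end{proof}

By \eqref{GNZ}, the stationary random measure with mass
$z/r(x,\gamma\setminus x)$ at each $x\in\gamma$ has intensity $z$. So the
$L^1$ ergodic theorem gives, for $g\in\D$,
\begin{equation}\label{carre}
S_\ep(g):=\ep^{-2}S(Y_\ep(g))
=\ep^d\sum_{x\in\gamma}\frac{z\,|\nabla g(\ep x)|^2}{r(x,\gamma\setminus x)}
\to z|\nabla g|_2^2\quad\text{in }L^1(\mu).
\end{equation}

For a strongly singular potential, the drift of $Y_\ep(g)$ need not be square
integrable. We therefore state the principle in the dual norm of the form.

\begin{theorem}[Boltzmann--Gibbs principle]\label{BG}
Let {\rm(G)} and {\rm(IA)} hold, and let $g\in\D$. Then
$$\Xi_\ep(F):=\EE_\ep(Y_\ep(g),F)+\frac zc\,\E[F\,Y_\ep(\Delta g)]\to0
\qquad\text{as }\ep\to0,$$
uniformly over $F\in D(\EE)$ with $\|F\|_2^2+\EE_\ep(F)\le1$.
\end{theorem}

\begin{proof}
By density, we may take $F\in\FC$. Integration by parts in $x$ gives
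$\EE_\ep(Y_\ep(g),F)=-z\,\E\int\Delta g\,U_F\,dx$. Let $K\ge1$. Choose a
smooth function $T_K$ with $0\le T_K'\le1$, $|T_K|\le2K$, and $T_K(s)=s$ for
$|s|\le K$. By Proposition~\ref{key} with $h=\Delta g$, we have
$\Xi_\ep(T_K(F))\to0$ uniformly in $F$.

The function $G=F-T_K(F)$ satisfies $|G|\le|F|{\bf1}_{\{|F|>K\}}$ and
$S(G)\le S(F){\bf1}_{\{|F|>K\}}$. Hence
$$|\Xi_\ep(G)|^2\le C\,\E\big[{\bf1}_{\{|F|>K\}}
\big(S_\ep(g)+Y_\ep(\Delta g)^2\big)\big].$$
Here $\mu(|F|>K)\le K^{-2}$. By \eqref{carre} and Corollary~\ref{CLT}, the
right side tends to zero, uniformly in $F$, when first $\ep\to0$ and then
$K\to\infty$.
\end{proof}

\section{Scaling limit of the stochastic dynamics}\label{S6}

Let ${\cal H}_k$ be the completion of $\D$ in the norm
$|g|_{(k)}^2=\int g\,(-\Delta+|x|^2)^kg\,dx$, and let
${\cal H}_{-k}\subset\D'$ be its dual. These are the spaces used in
\cite{KLR}. We recall that $\X_\ep$ is defined by \eqref{field}.

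\begin{theorem}\label{main}
Let $d\ge1$. Let $\mu$ satisfy {\rm(G)} and one of the conditions
{\rm(LA)}, {\rm(PI)}, {\rm(WM)}, or more generally {\rm(G)} and {\rm(IA)}.
Then, for every integer $k\ge d+2$, the paths of $\X_\ep$ belong to
$C([0,\infty),{\cal H}_{-k})$. As $\ep\to0$, the process $\X_\ep$ converges
in law in this space to the stationary solution $\bf N$ of \eqref{OU}. This
is the centred Gaussian process with
$$\E\big[\la g,{\bf N}(t)\ra\la h,{\bf N}(s)\ra\big]
=c\int h\;e^{(z/c)|t-s|\Delta}g\,dx.$$
\end{theorem}

The process $\X(\ep^{-2}t)$ is associated with $\EE_\ep$, whose generator we
denote by $-H_\ep$. For $F\in D(\EE)$ we write $F_t=F(\X(\ep^{-2}t))$, using
a quasi-continuous version. We need the following facts from
\cite[Chap.~5]{FOT} and \cite[Chap.~VI]{MR}. The martingale part $M^F$ of
$F_t$ is continuous and linear in $F$, and
$$\la M^F\ra_t=2\ep^{-2}\int_0^tS(F)(\X(\ep^{-2}s))\,ds.$$
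If $F\in D(H_\ep)$, then $F_t-F_0=M^F_t-\int_0^t(H_\ep F)_s\,ds$. In general,
the Lyons--Zheng decomposition holds:
\begin{equation}\label{LZ}
F_t-F_0=\tfrac12M^F_t+\tfrac12\big(\hat M^F_{T-t}-\hat M^F_T\big),
\qquad0\le t\le T.
\end{equation}
Here $\hat M^F$ is $M^F$ evaluated on the path reversed at time $T$, so it
has the same law as $M^F$ on $[0,T]$.

We put $M^\ep(g)=M^{Y_\ep(g)}$. By \eqref{carre} and stationarity,
$\la M^\ep(g)\ra_t\to2zt|\nabla g|_2^2$ in $L^1$. By the martingale central
limit theorem \cite[Theorem~7.1.4]{EK},
\begin{equation}\label{mart}
M^\ep(g)\ \text{converges in law to a Brownian motion with variance }
2zt|\nabla g|_2^2.
\end{equation}

\subsection{Tightness}

The bracket of $M^\ep(g)$ is random, whereas the fourth moment estimate in
\cite[Sect.~7.3]{KLR} treats it as deterministic. We therefore give an
argument that uses only second moments.

By \eqref{LZ} and \eqref{mart}, the processes $\la g,\X_\ep(\cdot)\ra$ are
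tight in $C([0,T],{\mathbb R})$ as $\ep\to0$, for each $g\in\D$. By
\eqref{LZ}, Doob's inequality and \eqref{var},
\begin{equation}\label{max}
\E\sup_{t\le T}\la g,\X_\ep(t)\ra^2
\le C_T\big(|g|_2^2+|\nabla g|_2^2\big)\le2C_T|g|_{(1)}^2.
\end{equation}
Choose an orthonormal basis $(g_i)$ of ${\cal H}_k$ that lies in $\D$ and
spans a dense subspace of $\D$. Since $k>d+1$, the embedding
${\cal H}_k\subset{\cal H}_1$ is Hilbert--Schmidt, that is,
$\sum_i|g_i|_{(1)}^2<\infty$. By \eqref{max},
$$\lim_{l\to\infty}\ \sup_\ep\ \E\sup_{t\le T}\sum_{i>l}
\la g_i,\X_\ep(t)\ra^2=0.$$
So the expansion of $\X_\ep(t)$ in the dual basis converges in
${\cal H}_{-k}$, uniformly on $[0,T]$, almost surely. Thus the paths are
continuous in ${\cal H}_{-k}$. The finite-dimensional projections are tight
and the remainders are uniformly small. Hence the laws of $\X_\ep$ are tight
in $C([0,\infty),{\cal H}_{-k})$ as $\ep\to0$.

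\subsection{Identification of the limit}

For a path $\omega$ in ${\cal H}_{-k}$ and a Schwartz function $g$, put
$$W_t(g,\omega)=\la g,\omega(t)-\omega(0)\ra
-\frac zc\int_0^t\la\Delta g,\omega(s)\ra\,ds.$$

\begin{prop}\label{dyn}
For $g\in\D$ and $t>0$, we have
$\E|W_t(g,\X_\ep)-M^\ep_t(g)|^2\to0$ as $\ep\to0$.
\end{prop}

\begin{proof}
Let $V=(1+H_\ep)^{-1}Y_\ep(g-\frac zc\Delta g)$ and $F=V-Y_\ep(g)$. For all
$G\in D(\EE)$,
$$\E[FG]+\EE_\ep(F,G)=-\Xi_\ep(G).$$
By Theorem~\ref{BG}, $\|F\|_2^2+\EE_\ep(F)\to0$. Since
$-H_\ep V=F+\frac zcY_\ep(\Delta g)$, the martingale decomposition of $V$
gives
$$W_t(g,\X_\ep)-M^\ep_t(g)=M^F_t+\int_0^tF_s\,ds-F_t+F_0.$$
By stationarity, the $L^2$ norm of the right side is at most
$(2t\,\EE_\ep(F))^{1/2}+(t+2)\|F\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{static}, we may assume (IA). Let $\bf N$ be any limit point
in law of $\X_\ep$, and let $g\in\D$. The functional $W_t(g,\cdot)$ is
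continuous, and $M_t^\ep(g)$ is bounded in $L^2$. So Proposition~\ref{dyn}
shows that $W(g,{\bf N})$ is a martingale for the filtration of $\bf N$. By
\eqref{mart}, it is a Brownian motion in law, so its bracket is
$2zt|\nabla g|_2^2$. By Corollary~\ref{CLT}, ${\bf N}(0)$ is a white noise of
variance $c$. These statements extend to Schwartz functions $g$ by density.

This martingale problem has a unique solution \cite{HS}. Indeed, fix $t$ and
put $g_s=e^{(z/c)(t-s)\Delta}g$. By It\^o's formula,
$$\exp\Big(i\la g_s,{\bf N}(s)\ra+z\int_0^s|\nabla g_v|_2^2\,dv\Big),
\qquad0\le s\le t,$$
is a martingale. This determines the conditional law of ${\bf N}(t)$ given
the past at any earlier time, and hence the law of $\bf N$. It is the
stationary Gaussian law stated in the theorem. Together with tightness, this
proves the convergence.
\end{proof}

\end{document}
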